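\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\str}{str}

\title{Multilinear torsion in relatively free associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
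Let $I$ be a $T$-ideal of the free associative ring $\ZZ\langle X\rangle$ of infinite rank. We prove that only finitely many primes occur in the torsion of the multilinear components of $\ZZ\langle X\rangle/I$, all degrees taken together. More generally, these components satisfy a generic freeness theorem over every finitely generated domain of characteristic $0$. It follows that if $p$ is large in terms of $d$, then multilinear identities of degree at most $d$ in characteristic $p$ have the codimension sequence of a $T$-ideal in characteristic $0$. In particular, their PI-exponent is an integer.
\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $\Lambda$, let $\Lambda\langle X\rangle$ be the free associative $\Lambda$-algebra on $X=\{x_1,x_2,\dots\}$, and let $P_n$ be the module of polynomials multilinear in $x_1,\dots,x_n$. A \emph{$T$-space} is a submodule of $\Lambda\langle X\rangle$ closed under substituting polynomials without constant term for the variables. A \emph{$T$-ideal} is a $T$-space which is an ideal.

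Let $T^{(k)}\subset\ZZ\langle X\rangle$ be the $T$-ideal generated by the commutator $[x_1,\dots,x_k]$. The additive group of $\ZZ\langle X\rangle/T^{(3)}$ is free \cite{BEJKL}. Krasilnikov \cite{Kr} found $3$-torsion in the multilinear part of $\ZZ\langle X\rangle/T^{(4)}$ and showed that no other prime occurs in this ring; see also \cite{DK}. Pchelintsev \cite{Pch} excluded the primes $p\ge5$ for $T^{(5)}$. These proofs rest on explicit bases, which are known for few $T$-ideals.

For an arbitrary $T$-ideal, each relatively free ring of \emph{finite} rank has $p$-torsion for only finitely many $p$; see \cite[Lemma 7.7]{BRV} and \cite{Belov}. This gives no uniform information about the groups $P_n/(P_n\cap I)$, studied in \cite{GJ}, because $P_n$ involves $n$ generators. Our first result is that new primes cannot keep appearing as $n$ grows.

\begin{theorem}\label{thZ}
For every $T$-ideal $I$ of $\ZZ\langle X\rangle$ there is a finite set of primes outside which none of the groups $P_n/(P_n\cap I)$, $n\ge1$, has $p$-torsion.
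\end{theorem}

For $I\ne0$ this is a special case of the following generic freeness theorem.

\begin{theorem}\label{thmain}
Let $\Lambda$ be a finitely generated domain of characteristic $0$, and let $I\subseteq\Lambda\langle X\rangle$ be a $T$-space containing a non-zero $T$-ideal. Then there is a non-zero $c\in\Lambda$ such that
\begin{enumerate}
\item $(P_n/(P_n\cap I))[1/c]$ is a projective $\Lambda[1/c]$-module for all $n$;
\item the modules $(P_n\cap I)[1/c]$ are spanned by substitution instances of finitely many multilinear elements of $I$.
\end{enumerate}
\end{theorem}

Over a field, the numbers $c_n(I)=\dim P_n/(P_n\cap I)$ are the \emph{codimensions} of $I$. Our second result compares them in different characteristics.

\begin{theorem}\label{thuniform}
For every $d$ there are a number $p_0$ and finitely many $T$-ideals $J_1,\dots,J_s$ of $\CC\langle X\rangle$ with the following property. Let $I$ be a $T$-ideal generated by multilinear polynomials of degree at most $d$ over a field of characteristic $0$ or $p>p_0$. Then there is $j$ such that $c_n(I)=c_n(J_j)$ for all $n$.
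\end{theorem}

Thus theorems on codimension sequences in characteristic $0$ hold in large characteristic, although $n$ may be much larger than $p$. For instance, the theorem of Giambruno and Zaicev \cite{GZ} gives

\begin{corollary}
If $I\ne0$ is as in Theorem \ref{thuniform}, then $\lim_n c_n(I)^{1/n}$ exists and is an integer.
\end{corollary}

\begin{remark}
For $T$-spaces the restriction to multilinear components is necessary. The quotient of $\ZZ\langle X\rangle$ by $T^{(3)}$ and the span of all commutators has $p$-torsion in bidegree $(p,p)$ for every $p$ \cite{BEJKL}. We do not know whether the restriction is necessary for $T$-ideals. Our proof gives no explicit bound for the exceptional primes and does not bound the exponent of the torsion.
\end{remark}

The proof has two parts. First we treat modules of covariants of semisimple superalgebras, by means of a vanishing theorem on super Grassmannians. This adapts the geometric method for syzygies, which was related to super Grassmannians by Sam and Snowden \cite{SS2}; resolutions by divided powers are used as in the work of Raicu and VandeBogert \cite{RV}. Then we analyse all subquotients of these modules over $\CC$. Here we use the absorption of traces, an idea of Razmyslov, Kemer and Zubrilin \cite{Raz,Kemer,Zub}, and Rudakov's analysis of tensor fields \cite{Rud}. Tensor fields were brought into the study of the ideals $T^{(k)}$ by Feigin and Shoikhet \cite{FS}.

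\section{Proof of Theorem \ref{thmain}}

From now on all modules and algebras are $\ZZ/2$-graded and the sign rule is in force. Spaces of invariants and of endomorphisms include the odd elements, and parity shifts are suppressed. We use the following known facts over $\CC$.

\smallskip
(F1) Every non-zero $T$-ideal of the free non-unitary algebra is the ideal of identities of the Grassmann envelope of a finite-dimensional superalgebra \cite{Kemer}.

(F2) If $\dim L=(a|b)$, then $L^{\otimes n}=\bigoplus S_\lambda(L)\otimes S^\lambda$, where the $S_\lambda(L)$ are distinct simple $\GL(L)$-modules and $\lambda$ runs over the partitions of $n$ \emph{in the hook of $L$}, that is, with $\lambda_{a+1}\le b$. The invariants of $\GL(L)$ in $L^{\otimes r}\otimes L^{*\otimes s}$ are spanned by complete matchings. The same holds for the queer supergroup if each edge is labelled by $1$ or by the odd involution \cite{BR,Ser}.

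(F3) If $\lambda$ has Durfee size $m$, then $S_\lambda(\CC^{m|m})$ is typical, hence an injective $\GL(m|m)$-module \cite{BR,Kac}.

(F4) For a supergroup with reductive even part, injective hulls of finite-dimensional modules are finite-dimensional and projective. The quotient $\GL(m|m)/\mathrm{SL}(1|1)^m$ is affine, and the constants are a $\GL(m|m)$-direct summand of its coordinate ring \cite[Section 2 and Theorem 1.1]{SeSh}.
\smallskip

A \emph{sequence} $M$ is a functor on finite sets (of variables) and bijections, or equivalently a family of $S_n$-modules $M(n)$. It is \emph{finite} if $\bigoplus_nM(n)$ is finitely generated over the base ring. We put $(M\otimes M')(J)=\bigoplus_{J=J_1\sqcup J_2}M(J_1)\otimes M'(J_2)$, and we write $\bV$ for the sequence of rank one concentrated in degree $1$. The value of $M$ on a superspace $V$ is $M(V)=\bigoplus_n(M(n)\otimes V^{\otimes n})_{S_n}$. We say that $V$ is \emph{large} if both its dimensions are large. A sequence over $\CC$ is \emph{bounded} if its constituents have bounded Durfee size. By (F2), its subsequences are then determined by their values on one large $V$.

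A \emph{substitution module} is a sequence with compatible operations of substituting disjoint non-empty multilinear words for the variables. In other words, it is a right module over the non-unitary associative operad. Let $F$ be the module with $F(n)=P_n$ for $n\ge1$ and $F(0)=0$. The modules $F^{\otimes r}$, $r\ge0$, are the free modules on one generator. Derivations of the free non-unitary algebra $F(V)$ act on $M(V)$.

Below, $\Lambda$ denotes a finitely generated subring of $\CC$ containing $1/2$, and ``flat'' means flat over $\Lambda$. A \emph{model} of a module $M$ over $\CC$ is a finitely presented module $M_\Lambda$ with $M_\Lambda\otimes\CC=M$. A homomorphism of finitely presented modules comes from one of given models after $\Lambda$ is enlarged, and so does an equality between homomorphisms. In particular, any two models become isomorphic.

We call $M$ \emph{tame} if for every $r$ it has a flat model of type $FP_r$, that is, one with a free resolution finitely generated in degrees $\le r$. Equivalently, $M$ has a resolution by finitely generated free modules, and $M$ and all its syzygies have flat models. The same definition will be used for two other categories of modules.

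\begin{lemma}\label{tame}
\begin{enumerate}
\item Tame modules are closed under extensions, kernels of epimorphisms and direct summands.
\item Tensor products of tame substitution modules are tame.
\item Let $M'\subseteq M$ be tame substitution modules, and put $M^+(n)=M(n+1)$. If $M'^+$ is a direct summand of $M^+$, then $M/M'$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Epimorphisms, idempotents and extension classes are defined on flat models of type $FP_r$ ($r\ge2$) once $\Lambda$ is enlarged. The resulting kernels, summands and extensions are flat and of type $FP_{r-1}$. This proves (1). For (2), take the tensor product of two resolutions.

The functor $M\mapsto M^+$ is exact and preserves finitely generated free modules, so it preserves models. Hence in (3) the retraction is defined over some $\Lambda$. Enlarging $\Lambda$ once more to deal with degree $0$, we may assume that $M'_\Lambda(n)\to M_\Lambda(n)$ is a split injection for all $n$. Its cokernel is flat and of type $FP_r$.
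\end{proof}

Let $A$ be a finite-dimensional algebra over $\CC$, $U$ a finite-dimensional $A$-bimodule (not necessarily unitary) and $W$ a finite-dimensional space. Put
\[
\cO_A=\Sym(\bV\otimes A^*),\qquad
\cN(A,d,U,W)=\cO_A\otimes(\bV\otimes U^*)^{\otimes d}\otimes W.
\]
An element of $\cN(V)$ is a $W$-valued polynomial function $f(\rho,\delta_1,\dots,\delta_d)$ of a homomorphism $\rho\colon F(V)\to A$ and of $\rho$-derivations $\delta_j\colon F(V)\to U$, linear in each $\delta_j$. Thus $\cN$ is a bounded substitution module.

Let $B$ be semisimple, possibly zero. Its supergroup of units $G=B^\times$ acts on $B$ and $U$ by conjugation. If $W$ is a $G$-module, we call $\cN(B,d,U,W)^G$ a \emph{standard module of type $(B,d)$}.

\begin{lemma}\label{jets}
Let $C\subseteq A$ be a semisimple subalgebra and $\mathfrak i_C\subset\cO_A$ the ideal of functions vanishing on $C$. Let $W$ be a $C^\times$-module and $\cN=\cN(A,d,U,W)$. Then $(\cN/\mathfrak i_C^l\cN)^{C^\times}$ has a finite filtration whose factors embed in standard modules of types $(C,d+j)$, $0\le j<l$.
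\end{lemma}

\begin{proof}
The module $\mathfrak i_C^j\cN/\mathfrak i_C^{j+1}\cN=\cN(C,d,U,W)\otimes\Sym^j(\bV\otimes(A/C)^*)$ embeds in $\cN(C,d+j,U\oplus A/C,W)$, and taking invariants is left exact.
\end{proof}

The next two propositions are proved in Sections 4 and 5.

\begin{proposition}\label{propstd}
Standard modules are tame.
\end{proposition}

\begin{proposition}\label{propsub}
All subquotients of standard modules are tame.
\end{proposition}

We deduce Theorem \ref{thmain}. Invert $2$, embed $\Lambda$ in $\CC$, and put $P=(P_n)_n$ and $M=P/(P\cap I)$. By linearization, $I$ contains the $T$-ideal generated by a non-zero multilinear polynomial. By (F1), the part of $M\otimes\CC$ of positive degree is a quotient of the image of $F$ in $\cO_A\otimes A$, for some finite-dimensional $A$. Write $A=C\oplus J$ with $C$ semisimple and $J^l=0$. Polynomials give $C^\times$-invariant functions of degree $<l$ in the coordinates of $J$. So the image of $F$ embeds in $(\cO_A/\mathfrak i_C^l\otimes A)^{C^\times}$. By Lemmas \ref{tame} and \ref{jets} and Proposition \ref{propsub}, $M\otimes\CC$ is tame.

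Hence there is a finitely generated submodule $I'\subseteq P\cap I$ such that $P/I'$ is a model of $M\otimes\CC$. It becomes flat over a finitely generated extension $\Lambda'$ of $\Lambda$. By the usual generic freeness theorem, $\Lambda'[1/c]$ is free over $\Lambda[1/c]$ for some non-zero $c\in\Lambda$. Then $(P/I')[1/c]$ is flat, so its torsion submodule $((P\cap I)/I')[1/c]$ is zero. This proves Theorems \ref{thmain} and \ref{thZ}, subject to the two propositions.

\section{Auxiliary results}

Fix a free $\ZZ/2$-graded abelian group $\Delta$ of finite rank. Put $D=\Delta\otimes\bV^{\otimes2}$ and $S=\Sym D$, a commutative algebra in sequences. The aim of this section is to prove that bounded finitely generated $S$-modules are tame.

An $S$-module $M$ has a Koszul complex $K(M)=M\otimes\bigwedge^\bullet D$. Here $\bigwedge^j$ denotes antisymmetric tensors, so it gives divided powers on the odd part. A substitution module also has a Koszul complex $K(M)$: evaluate $M$ on the cobar construction, the free algebra on $\bigoplus_{r\ge1}\bV^{\otimes r}[r-1]$ with the deconcatenation differential. This second functor preserves tensor products, and $K(F)\simeq\bV$.

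In both cases $K$ is exact and $K_0(M)=M$. For $j>0$, $K_j(M)(n)$ is a finite sum of terms $M(n')$ with $n'\le n-j$. The module $H_0K(M)$ is $M$ modulo the \emph{decomposable} elements, those generated from lower degrees. If $M$ is finitely generated and free, then $H_0K(M)$ is finite and there is no other homology.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item If $H_iK(M)$ is finite for $i\le r$, then $M$ is of type $FP_r$.
\item Let $\Lambda$ be regular and let $\bH$ be a cochain complex of flat modules in degrees $\ge0$. Suppose that $H^iK(\bH)$ is finite for all $i$ and zero for large $i$, and that $H^i(\bH\otimes\CC)=0$ for $i>0$. Then $H^0(\bH\otimes\CC)$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H^iK(\bH)=0$ for $i>t$. Induction on $n$ shows that $H^i\bH(n)=0$ for $i>t$ and that $H^tK(\bH)=H_0K(H^t\bH)$. So $H^t\bH$ is finitely generated. Map a finitely generated free module, placed in degree $t$, to $\bH$ so as to cover $H^t\bH$. The Koszul complex of the cone has finite cohomology and none above degree $t-1$, so we can repeat. Applying $r+1$ such steps to $M$ proves (1).

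In (2) we obtain a bounded above complex of finitely generated free modules quasi-isomorphic to $\bH$. Its top cohomology is finitely generated. If it lies in positive degree, it is torsion, and it disappears when an element of $\Lambda$ is inverted. After finitely many such steps only $H^0\bH$ remains, and it is of type $FP_r$ for all $r$. Since $\Lambda$ has finite global dimension, $\mathrm{Tor}_1^\Lambda(H^0\bH,\Lambda/\mathfrak a)=H^{-1}(\bH/\mathfrak a\bH)=0$ for every ideal $\mathfrak a$. So $H^0\bH$ is flat.
\end{proof}

In the next three lemmas the ground field $k$ is algebraically closed of characteristic $p>2$. A \emph{polynomial module} of degree $n$ is a module over the Schur superalgebra of degree $n$. Let $\Gr_e$ be the Grassmannian of quotients of $V$ of dimension $e$, with tautological sequence $0\to R\to V\to Q\to0$. \emph{Every assertion about $H^i$ with coefficients of degree $n$ is made for $V$ large in terms of $i$ and $n$.}

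Let $\dim E=e$. The non-surjective maps have large codimension in $\Hom(V,E)$, so for every $\GL(E)$-module $Z$
\begin{equation}\label{compare}
H^i(\Gr_e,Z(Q))=H^i(\GL(E),\Sym(V\otimes E^*)\otimes Z).
\end{equation}
This also holds over $\Lambda$ when $Z$ is projective of finite rank.

\begin{lemma}\label{crude}
Let $e$ be $(1|0)$, $(0|1)$ or $(1|1)$. Let $Z$ and $Z'$ be polynomial modules of total degree $n$, with $\deg Z>0$ if $e=(1|1)$. Then the composition factors of $H^i(\Gr_e,Z(Q)\otimes Z'(R))$ are polynomial of degree $n$, and this group vanishes for $i>2n$.
\end{lemma}

\begin{proof}
We prove this with the bound $n+\deg Z'$, by induction on $\deg Z'$. If $\deg Z'=0$, then \eqref{compare} gives everything except the vanishing for $e=(1|1)$. In that case $\Sym^n(V\otimes E^*)$ is a direct sum of products of two-dimensional modules $\Sym^jE^*$ and $\Sym^j(\Pi E^*)$, where $\Pi$ is the parity shift. On each of these, one of the two odd root vectors $x_\pm$ is an exact differential. So $\Sym^n(V\otimes E^*)\otimes Z$ is a sum of modules $M$ on which $x_+$ or $x_-$ is exact. The cohomology of $M$ is that of the weight zero part of $M\otimes k[t_+,t_-]$, with differential $x_+t_++x_-t_-$. If $x_+$ is exact, then $H^i$ is a subquotient of the weight zero part of $Mt_-^i$, which is zero for $i>n$. The case of $x_-$ is symmetric.

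In general we may take $Z'$ simple. By idempotent truncation of Schur superalgebras, it is the part of degree $0$ in $Q$ of a polynomial $\GL(V)$-module $\widetilde Z$. Thus $Z'(R)$ is a subbundle of the trivial bundle $\widetilde Z$. The quotient is filtered by polynomial bundles of smaller degree in $R$, and the long exact sequence completes the induction.
\end{proof}

The main point is that for large $p$ the bound $2n$ can be replaced by a small multiple of $n$.

\begin{lemma}\label{line}
Let $q<p$ be a positive integer and put $\beta=3n/\sqrt q+q$. The group in Lemma \ref{crude} vanishes for $i>\beta$ if $e=(1|0)$ or $(0|1)$, and for $i>2\beta$ if $e=(1|1)$.
\end{lemma}

\begin{proof}
Let $e=(1|0)$; the case $(0|1)$ follows by applying $\Pi$. We may take $Z(Q)=Q^l$ with $l\ge0$.

First let $Z'(R)$ be a product of $t\ge1$ exterior powers, that is, a summand of $\bigwedge(R\otimes k^t)$. This bundle has a right resolution with terms $\bigwedge(V\otimes k^t)\otimes Q^j\otimes\Sym^jk^t$. So the cohomology is computed by
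\[
C^j=\textstyle\bigwedge(V\otimes k^t)\otimes\Sym^{l+j}V\otimes\Sym^jk^t\qquad(j\ge0).
\]
On $\mathbb P^{t-1}$, with its sequence $0\to R'\to k^t\to\cO(1)\to0$, consider the complex $\bigwedge(V\otimes k^t)\otimes\Sym^{l+j}V\otimes\cO(j)$, $j\ge-l$. Locally it is the product of $\bigwedge(V\otimes R')$ and the Koszul complex of $\Sym V$. So its only cohomology sheaf lies in degree $-l$, and its hypercohomology vanishes in degrees $\ge t$. The groups $H^{t-1}(\cO(j))$ with $j\le-t$ can affect $H^i(C^\bullet)$ only for $i\le0$. Hence $H^i(C^\bullet)=0$ for $i\ge t$.

Divided powers have the resolutions $0\to\Gamma^aR\to\Gamma^aV\to\Gamma^{a-1}V\otimes Q\to0$. Therefore, if $Z'$ is a product of $s$ divided and exterior powers in all, then $H^i=0$ for $i>s$.

In an arbitrary such product at most $n/q$ factors have degree $\ge q$. The product of the others is a summand of a tensor power of $R$. Cut this power into blocks $R^{\otimes q}$ and fewer than $q$ single factors. As $q<p$, each block is a sum of Schur functors $S_\mu R$. Each $S_\mu R$ is a summand of a product of at most $2\sqrt q$ divided and exterior powers, one for each arm and leg of the diagonal hooks of $\mu$. So our product is a summand of a sum of products with $s\le\beta$.

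Finally, every polynomial module $Z'$ has a left resolution by sums of such products. Dimension shifting and Lemma \ref{crude} give the bound $\beta$ for $Z'$.

Now let $e=(1|1)$ and let $Z$ be simple. There are two varieties of complete flags in $Q$. Each is finite over $\Gr_e$, and each is a tower of two projective bundles of the kind just treated. The direct images of the line bundle of weight $(a,b)$ correspond to two-dimensional modules $Z_\pm(a,b)$ with weights $(a,b)$ and $(a\mp1,b\pm1)$. Write $h^i(Z)=H^i(\Gr_e,Z(Q)\otimes Z'(R))$. By the Leray spectral sequence, $h^i(Z_\pm(a,b))=0$ for $i>2\beta$ when $a,b\ge0$ and $a+b=\deg Z$.

If $p\nmid\deg Z$, then $Z$ is one of these modules. Otherwise $Z$ is a character $\chi_{a,b}$, and there are exact sequences
\[
0\to\chi_{a,b}\to Z_\pm(a,b)\to\chi_{a\mp1,b\pm1}\to0.
\]
Since $a+b>0$, one neighbour $\chi'$ of $\chi_{a,b}$ has non-negative entries. Using the sequences for $\chi'$ and for $\chi_{a,b}$, we get $h^i(Z)\cong h^{i+1}(\chi')\cong h^{i+2}(Z)$ for $i>2\beta$. By Lemma \ref{crude} these groups vanish.
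\end{proof}

\begin{lemma}\label{vanish}
For every $m\ge1$ there are $p_1$ and $c_1$ such that the following holds for $p>p_1$. Let $Z$ and $Z'$ be polynomial modules of total degree $n$. Suppose that every weight of $Z$ has positive degree on each factor of $\GL(1|1)^m\subset\GL(m|m)$. Then
\[
H^i(\Gr_{m|m},Z(Q)\otimes Z'(R))=0\qquad\text{for }i>n/4+c_1.
\]
\end{lemma}

\begin{proof}
Let $\pi\colon\mathrm{Fl}\to\Gr_{m|m}$ be the variety of chains $V=R_0\supset\dots\supset R_m=R$ with factors of dimension $(1|1)$. Its fibre is $G/G'$, where $G=\GL(m|m)$ and $G'$ is a parabolic subgroup containing $\mathrm{SL}(1|1)^m$. By (F4), the map $\CC\to R\Gamma(G/G',\cO)$ has a retraction in the derived category of $G$-modules. This complex is defined over $\ZZ$, where it is bounded with finitely generated cohomology, so morphisms from it to the trivial module commute with flat base change. Hence the retraction exists after finitely many primes are inverted. For large $p$ it follows that $\cO$ is a summand of $R\pi_*\cO$, and so $\pi^*$ is injective on cohomology.

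On $\mathrm{Fl}$ our bundle is filtered by polynomial bundles $\bigotimes_jZ_j(R_{j-1}/R_j)\otimes Z'(R_m)$ with all $\deg Z_j>0$. Push these down the tower of $m$ Grassmannians $\Gr_{1|1}$. By Lemmas \ref{crude} and \ref{line} there is no cohomology above degree $2m\beta$. Take $q=(24m)^2$ and $p_1\ge q$.
\end{proof}

\begin{proposition}\label{Smod}
A bounded finitely generated $S$-module $M$ over $\CC$ is noetherian and tame.
\end{proposition}

\begin{proof}
It is noetherian because $S(V)$ is. The constituents of Durfee size $\ge m$ form a submodule. By Lemma \ref{tame} we may therefore assume that all constituents have Durfee size exactly $m$. If $m=0$, then $M$ is finite and Lemma \ref{koszul}(1) applies. Let $m\ge1$.

Put $E=\Lambda^{m|m}$ and $G=\GL(E)$. The module $M(\CC^{m|m})$ has a presentation by finite sums of modules $S(\CC^{m|m})\otimes(\CC^{m|m})^{\otimes r}$. Defining this presentation over $\Lambda$ gives a graded $G$-equivariant $S(E)$-module $Y$. After localizing, we may assume that $\Lambda$ is regular, that $Y$ is flat, and that the primes $\le p_1$ are invertible. Since $M(\CC^{m-1|m-1})=0$, every weight of $Y$ has positive degree on each factor $\GL(1|1)$. The Koszul homology of $Y$ with respect to the even generators of $S(E)$ is finitely generated over $\Lambda$, so it lies in degrees $\le c_2$ for some $c_2$. By flatness the same bound holds over every residue field $k$. Adding the odd generators, we find that
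\begin{equation}\label{linear}
H_j\big(Y\otimes\textstyle\bigwedge^\bullet D(E)\otimes k\big)\ \text{ lies in degrees }\le c_2+2j.
\end{equation}

Let $\bH(n)$ be the Hochschild cochain complex of $G$ with coefficients in $E^{*\otimes n}\otimes Y_n$. The canonical invariants of $E^{*\otimes2}\otimes D(E)$ make $\bH$ a complex of flat $S$-modules. By (F2) and (F3), the only cohomology of $\bH\otimes\CC$ is $H^0=M$. It remains to check the hypotheses of Lemma \ref{koszul}(2) on $K(\bH)$.

Let $\mathcal K_n$ be the part of degree $n$ of the Koszul complex $Y(Q)\otimes\bigwedge^\bullet D(V)$ on $\Gr_{m|m}$. It is a finite complex of vector bundles. By \eqref{compare}, $H^iK(\bH)(n)$ is the part of $H^i(\Gr_{m|m},\mathcal K_n)$ multilinear in $n$ chosen even basis vectors of $V$. In particular it is finitely generated over $\Lambda$. The same description holds over the algebraic closure $k$ of the residue field at a maximal ideal.

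Over $k$, the fibre of the Koszul complex is the product of the complex in \eqref{linear} and $\bigwedge^\bullet D'$, where $D'=\ker(D(V)\to D(Q))$. So the homogeneous bundle $H_j(\mathcal K_n)$ vanishes for $j<(n-c_2)/2$. Its composition factors satisfy the hypothesis of Lemma \ref{vanish}. Thus
\[
H^i(K(\bH)(n)\otimes k)=0\qquad\text{for } i>c_1+c_2/2-n/4.
\]
Localize at the maximal ideal and apply Nakayama's lemma successively along a regular system of parameters. This shows that $H^iK(\bH)(n)=0$ in the same range. Hence $H^iK(\bH)$ is finite for each $i$ and zero for large $i$.
\end{proof}

\section{Proof of Proposition \ref{propstd}}

Write $B=B_1\times\dots\times B_q$, where each $B_i$ is a matrix superalgebra $M(a|b)$ or a queer superalgebra $Q(a)$. Let $L_i$ be a simple $B_i$-module, $L=\bigoplus L_i$ and $\Delta=\End_B(L)=\prod\Delta_i$. Each $\Delta_i$ is $\CC$ or $Q(1)$, so $\Delta$ is defined and separable over $\ZZ[1/2]$. The space $\overline\Delta=\Delta/[\Delta,\Delta]$ has one basis element for each $i$. It corresponds to the supertrace or the odd trace $\tau_i$ of $B_i$.

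We first treat $d=0$. Consider the category of diagrams whose objects are pairs of finite sets, of left and right points. A diagram from one pair to another consists of two injections and a matching of the remaining left points with the remaining right points. All strands are labelled by $\Delta$. The spaces
\[
M_W(a,b)=(L^{\otimes a}\otimes L^{*\otimes b}\otimes W)^G
\]
form a module over this category. We call such modules \emph{diagram modules}.

\begin{lemma}\label{diagram}
The diagram module $M_W$ is tame.
\end{lemma}

\begin{proof}
Summing over the divisions of a finite set into left and right points turns a diagram module into an $S$-module. This functor is exact and preserves finitely generated free modules. The image of $M_W$ is bounded. By (F2) it is finitely generated if $W$ is a mixed tensor power of $L$. Every $G$-module of finite dimension is a subquotient of a sum of such powers, so by (F4) it embeds in such a sum. By Proposition \ref{Smod}, $M_W$ is therefore tame over $S$ for every $W$.

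Now resolve $M_W$ by free diagram modules. By Lemma \ref{tame}(1), each successive syzygy is tame over $S$, and hence finitely generated. A model of a syzygy as a diagram module is also a model over $S$, so it becomes flat.
\end{proof}

For a diagram module $M$, let $\overline M(n)$ be the quotient of $M(n,n)$ identifying the actions of $\Delta$ at the $i$-th left and $i$-th right points, for all $i$. Thus each variable has a left and a right point. Substituting $yz$ for $x$ means adding a strand labelled $1$ between $y$ and $z$. This makes $\overline M$ a substitution module. The functor $M\mapsto\overline M$ is exact and preserves flatness because $\Delta$ is separable. Since $B=\End_\Delta(L)$, we have $\overline{M_W}=(\cO_B\otimes W)^G$.

After this identification a diagram is a union of paths and cycles. So a finitely generated free diagram module is sent to a finite sum of modules $\mathrm{Tr}\otimes F^{\otimes a}$, where $\mathrm{Tr}=\Sym(\overline\Delta\otimes\mathrm{Cyc})$ and $\mathrm{Cyc}$ is the module of non-empty cyclic words. The algebra $\mathrm{Tr}$ acts naturally on every $\overline M$. By Lemma \ref{diagram}, for every $r$ the module $(\cO_B\otimes W)^G$ has a flat $\Lambda$-form $N$ with a $\mathrm{Tr}$-linear resolution whose terms in degrees $\le r+1$ are such finite sums. We must remove $\mathrm{Tr}$.

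For each cyclic order on $n$ variables, $K(\mathrm{Cyc})(n)$ has a summand whose basis is indexed by the non-empty sets of cuts of the cycle. This is the cochain complex of a simplex. So the homology of $K(\mathrm{Cyc})(n)$ is free and concentrated in homological degree $n-1$. By the K\"unneth formula, each $H_iK(\mathrm{Tr}\otimes F^{\otimes a})$ is finitely generated over the algebra $S_0=\Sym(\overline\Delta\otimes\bV)$ of cycles of length one. This algebra is noetherian over $\Lambda$ by \cite[Section 7]{SS1}; the proof there, by Higman's lemma, is unaffected by the signs of odd generators. Hence $H_iK(N)$ is finitely generated over $S_0$ for $i\le r$.

For large $s$ the kernel of $\Delta_j^{\otimes s}\rtimes S_s\to\End(L_j^{\otimes s})$ is a non-zero ideal, by a dimension count. So it has an element with a non-zero coefficient at any prescribed labelled permutation. Taking traces expresses $\tau_j(x_1)\cdots\tau_j(x_s)$ through products involving traces of longer words. This element is therefore decomposable in $\cO_B^G$. As $K(N\otimes\CC)$ is a module over $K(\cO_B^G)$, it acts as zero on homology. Thus $H_iK(N)\otimes\CC$ is finite for $i\le r$.

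Choose a degree, above those of the $S_0$-generators, in which these modules are torsion. Invert an element of $\Lambda$ to kill them in that degree, and hence in all higher degrees. By Lemma \ref{koszul}(1), $N$ is now of type $FP_r$. This settles $d=0$.

Let $d>0$. By induction, $N'=\cN(B,d-1,U,U^*\otimes W)^G$ is tame. It is an $F$-bimodule through the action on the extra factor $U^*$. Our standard module is $\bV\otimes N'$, with substitutions given by the Leibniz rule. The structure maps $F\otimes N'\to N'$ and the bimodule axioms descend to a flat model $N'_\Lambda$ of type $FP_r$. The Hochschild complex of the free algebra gives an exact sequence of substitution modules
\[
\cdots\to F^{\otimes2}\otimes N'_\Lambda\to F\otimes N'_\Lambda\to\bV\otimes N'_\Lambda\to0.
\]
So $\bV\otimes N'_\Lambda$ is flat and of type $FP_r$. This proves Proposition \ref{propstd}.

\section{Proof of Proposition \ref{propsub}}

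In this section we work over $\CC$. We use induction on the pair $(\dim B,d)$, ordered lexicographically. If $B=0$, all the modules are finite and Lemma \ref{koszul}(1) applies. Let $B\ne0$. Let $\fL$ be the class of modules having a finite filtration by subquotients of standard modules with smaller $(\dim B,d)$. By induction, all modules in $\fL$ are tame.

Put $\cO=\cO_B$ and $\cN=\cN(B,d,U,W)$. Order the factors $B_i$ by decreasing dimension and identify isomorphic ones. The algebras $M(a|a)$ and $Q(a)$ have an automorphism of order $2$ negating the trace: conjugation by an odd involution, and the parity automorphism, respectively. Let $\Phi$ be the finite group generated by these automorphisms of the factors and by the permutations of equal factors. Put $\widetilde G=G\rtimes\Phi$.

For large $V$, let $Z$ be the closed set of non-surjective homomorphisms $\rho\colon F(V)\to B$. Two $\cO$-submodules of $\cN$ \emph{agree off $Z$} if their values on $V$ do. There are finitely many conjugacy classes of proper semisimple subalgebras $C\subset B$. Put
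\[
D_l=\cN^G\cap\bigcap_C\mathfrak i_C^l\cN .
\]
By Lemma \ref{jets}, $\cN^G/D_l\in\fL$.

Let $v$ span the socle of the injective hull $I_0$ of the trivial $G$-module. For a $G$-module $N$ put $\nu(N)=\{\varphi(v)\mid\varphi\in\Hom_G(I_0,N)\}\subseteq N^G$. By (F4), $\nu$ preserves surjections. Also $\nu(N)=N^G$ if $N$ is injective, and $\nu(\cO)N^G\subseteq\nu(N)$ if $N$ is an equivariant $\cO$-module.

\begin{lemma}\label{deep}
Let $N\subseteq N'\subseteq\cN$ be $G$-stable $\cO$-submodules which agree off $Z$. Then $D_l\cap N'\subseteq\nu(N)$ for large $l$.
\end{lemma}

\begin{proof}
We evaluate on $V$ and omit it from the notation. The orbit of a point $\rho\notin Z$ is closed by the Hilbert--Mumford criterion, and its stabilizer is the central torus of $G$. So the coordinate ring of the orbit is injective, and its unit lifts to $\nu(\cO)$. Hence there are even $h_1,\dots,h_r\in\nu(\cO)$ with no common zero outside $Z$. Let $\mathfrak h$ be the ideal they generate.

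For any finitely generated equivariant $\cO$-module $M$ we have
\begin{equation}\label{norm}
(\mathfrak h^jM)^G\subseteq\nu(M)\qquad\text{for large }j.
\end{equation}
Indeed, choose $s$ such that $h_r$ is injective on $h_r^sM$. Then $(h_r^{s+1}M)^G\subseteq h_rM^G\subseteq\nu(M)$. By induction on $r$, for large $j$ the image of $f\in(\mathfrak h^jM)^G$ in $M/h_r^{s+1}M$ lies in $\nu(M/h_r^{s+1}M)$. Lifting this image to $\nu(M)$ and subtracting gives \eqref{norm}.

Next we show that $f\in D_l$ vanishes to order at least $(l-c)/2$ at every $\rho\in Z$, for a constant $c$. This is clear if the image of $\rho$ is semisimple. Otherwise its radical sends some $L_i$ onto a proper non-zero $\Delta_i$-subspace, which the image preserves. Then a cocharacter of $G$ gives a grading $B=B_{(-1)}\oplus B_{(0)}\oplus B_{(1)}$ such that $B_{(0)}$ is proper and semisimple and $\rho$ maps into $B_{(0)}\oplus B_{(1)}$. Up to conjugacy, finitely many cocharacters suffice. Let a monomial of $f$ have degrees $n_\pm$ in the coordinates of $B_{(\pm1)}$. Then $n_++n_-\ge l$, and $|n_+-n_-|\le c$ by invariance. So $n_-\ge(l-c)/2$, as claimed.

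Let $\mathfrak a$ be the ideal of $Z$. By the Zariski--Nagata theorem, a polynomial vanishing to order $t$ at all points of an irreducible variety lies in the $t$-th symbolic power of its ideal. Apply this to the coefficients of $f$ with respect to the odd coordinates, and use primary decomposition. It follows that $D_l$ lies in any prescribed $\mathfrak a^j\cN$ once $l$ is large. A power of $\mathfrak a$ annihilates $N'/N$, and a power of $\mathfrak a$ lies in $\mathfrak h$. By the Artin--Rees lemma, $D_l\cap N'$ lies in any prescribed $\mathfrak h^jN$ once $l$ is large. Now apply \eqref{norm}.
\end{proof}

Let $\dim B=(b_0|b_1)$. Let $\mu$ be the rectangle with $b_0+1$ rows and $b_1+1$ columns, and let $\lambda$ be $\mu$ without its corner. Then $\mu$ is outside the hook of $B$. The partition $\lambda$ lies in the hook of $B$ but not in that of any proper subspace. We write $e_\kappa$ for the central idempotent of a symmetric group algebra attached to a partition $\kappa$.

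\begin{lemma}\label{central}
Let $B$ be simple.
\begin{enumerate}
\item If $B'\not\cong B$ is simple and $\dim B'\le\dim B$, there is a multilinear polynomial which vanishes on $B'$ and whose values span $B$.
\item There is a multilinear polynomial $c$, non-zero and scalar-valued on $B$, such that $c\,\tau$ is given on $B$ by a polynomial for every $\tau\in\cO^{\widetilde G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_\kappa$ be obtained from $y_0x_1y_1\cdots x_ry_r$ by applying $e_\kappa$ to the $x_i$. If $\kappa$ is outside the hook of $B$, then $g_\kappa$ vanishes on $B$. Otherwise its values span $B$, because $B\otimes B^{\mathrm{op}}=\End(B)$. A simple superalgebra is determined by its even and odd dimensions. So in (1) the hook of $B$ is not contained in that of $B'$, and a suitable $g_\kappa$ works.

For (2) put $g=g_\lambda$ and $r=|\lambda|$. Compose the identity $e_\mu=0$ on $B^{\otimes(r+1)}$ with $\varphi\in\End(B)$ acting on the last factor, and take the supertrace over that factor. The character of $\mu$ restricts to that of $\lambda$. So we obtain an identity
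\[
\str(\varphi)\,e_\lambda=\sum_{\sigma\in S_r}\sum_{j=1}^r a_{\sigma,j}\,\sigma\varphi_j\qquad\text{on }B^{\otimes r},
\]
where $\varphi_j$ is $\varphi$ acting on the $j$-th factor and the $a_{\sigma,j}$ are constants. For $\varphi(x)=uxw$, the supertrace is a non-zero multiple of $\tau_1(u)\tau_1(w)$. If $B=M(a|b)$ with $a\ne b$, then $\varphi(x)=ux$ gives a non-zero multiple of $\tau_1(u)$. By (F2), these functions of words $u,w$ generate $\cO^{\widetilde G}$. So the substitution submodule $J\subseteq\cO\otimes B$ generated by $g$ satisfies $\cO^{\widetilde G}J\subseteq J$.

The module $\cO J$ agrees with $\cO\otimes B$ off $Z$. By Lemma \ref{deep} for $\cN=\cO\otimes B$, we have $D_l\subseteq\nu(\cO J)=\nu(\cO)J$ for some $l$. Averaging over $\Phi$ gives $D_l^\Phi\subseteq J$. Since $g$ vanishes on proper subalgebras, we can take for $c$ the product of $2l$ copies of $\tau_1(g)$ in disjoint variables.
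\end{proof}

We return to arbitrary $B$. Put $\theta=e_\mu^{\otimes d}\otimes e_\lambda$. We write $\theta M=0$ if $\theta$ annihilates $M$ for every choice of $d+1$ disjoint sets of variables on which it acts.

\begin{lemma}\label{absorb}
If $M\subseteq\cN^G$ is a submodule and $\theta M\ne0$, then $\cO^{\widetilde G}f\subseteq M$ for some non-zero $f\in M$.
\end{lemma}

\begin{proof}
Take $0\ne f=\theta f\in M$. In each term of $f$, exactly $d$ variables are arguments of the derivations. Each of the $d$ sets of shape $\mu$ must contain one of them. So $f$ depends on the variables of the set of shape $\lambda$ only through their values in $B$. Assign these variables to factors of $B$ so that $f$ stays non-zero. Every factor is used, by the choice of $\lambda$. Hence there are variables $x_1,\dots,x_q$ among them such that $f_{(1,\dots,q)}\ne0$, where $f_j$ denotes the restriction of $f$ to $x_1\in B_{j_1},\dots,x_q\in B_{j_q}$.

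Let $c_i$ be the polynomial of Lemma \ref{central}(2) for $B_i$. Each use of $c_i$ below is in new variables. For $a=1,\dots,q$ we modify $f$ inside $M$, keeping $f_{(1,\dots,q)}\ne0$, so that $f_j\ne0$ only if $j_1,\dots,j_a$ are distinct and $B_{j_i}\cong B_i$ for $i\le a$.

Suppose this is done for $a-1$. For each $i<a$ in turn, replace $f$ by
\[
f|_{x_a\mapsto c_ix_a}-f|_{x_i\mapsto c_ix_i},
\]
with the same copy of $c_i$ in both terms. This kills the $f_j$ with $j_a=j_i$. It does not kill $f_{(1,\dots,q)}$, as we see by taking the new variables in $B_i$. Now $B_{j_a}$ must be isomorphic to one of $B_a,\dots,B_q$. Substitute $gx_a$ for $x_a$, where $g$ is a product of polynomials from Lemma \ref{central}(1), to exclude those not isomorphic to $B_a$. This completes the step.

Finally put $f'=f(c_1x_1,\dots,c_qx_q)\ne0$. An element $\tau\in\cO^{\widetilde G}$ is a sum of products $t_1\cdots t_q$, where $t_i$ is an invariant of $B_i$ as in Lemma \ref{central}(2). It is symmetric in equal factors. Therefore $\tau f'=\sum f(c_1t_1x_1,\dots,c_qt_qx_q)\in M$.
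\end{proof}

Let $\cH\subseteq\cN$ consist of the functions which vanish whenever one of the $\delta_j$ is inner. It is the common kernel of $d$ maps to $\cN(B,d-1,U,U^*\otimes W)$. Hence $\cN^G/\cH^G\in\fL$, and $\cH^G$ is tame by Proposition \ref{propstd} and Lemma \ref{tame}. For semisimple $W$, the semisimple superalgebra
\[
\mathfrak B=(\End(U^*)^{\otimes d}\rtimes S_d)\otimes\End_G(W)
\]
acts on $\cH$, where $\End(U^*)$ denotes bimodule endomorphisms.

We need a local description of $\cH$. Let $\rho\notin Z$, and extend it to a surjection of $\CC\oplus F(V)$ onto $B_+=B\times\CC$, with kernel $\mathfrak m$. The $\mathfrak m$-adic completion is the completed tensor algebra over $B_+$ of the bimodule $\cA=\mathfrak m/\mathfrak m^2$. Indeed, $B_+$ is separable and a free algebra lifts through nilpotent extensions; cf.\ \cite{CQ}. Derivations to $U$ modulo inner ones correspond to bimodule maps $\cA\to U$. Let $T$ be the dual of the space of these maps.

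\begin{lemma}\label{idem}
Let $W$ be semisimple, and let $N\subseteq\cH$ be an $\cO$-submodule stable under $G$ and under substitutions. Then there is an idempotent $e\in\mathfrak B$ such that $N\subseteq e\cH$ and these modules agree off $Z$.
\end{lemma}

\begin{proof}
Derivations of $F(V)$ span the tangent space at every $\rho\notin Z$. So a finitely generated $\cO(V)$-module with a compatible action of them is locally free off $Z$. (As for a connection, differentiating a relation among minimal generators would lower its order of vanishing.) In particular the fibre of $\cH$ at $\rho$ is $T^{\otimes d}\otimes W$, and the fibre of $N$ is a subspace of it.

A bimodule endomorphism of $\cA$ lifts to a derivation of $F(V)$ fixing $\rho$. So this subspace is stable under the Lie superalgebra $\End(\cA)$ acting on $T^{\otimes d}$. An inner derivation, corrected by an element of $\mathfrak g=\mathrm{Lie}\,G$, also fixes $\rho$, and it acts on $W$ alone. So the subspace is stable under $\mathfrak g$ acting on $W$.

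The algebras $\End(\cA)$ and $\End(U^*)$ are semisimple and are mutual centralizers on $T$. By the double centralizer theorem, the subspace is the image of an idempotent $e\in\mathfrak B$. The modules $(N+e\cH)/N$ and $(N+e\cH)/e\cH$ are locally free on the connected complement of $Z$ and vanish at $\rho$. So they vanish off $Z$. Then $(1-e)N=0$, since $\cN(V)$ is free over $\cO(V)$.
\end{proof}

The functor $W\mapsto\cH^G$ is left exact. It therefore suffices to prove the proposition for subquotients of the tame module
\[
E=(e\cH)^G,\qquad W\text{ simple},\quad e\in\mathfrak B\text{ a primitive idempotent}.
\]
Up to conjugacy, $e$ selects simple summands $U_1,\dots,U_d$ of $U$ and then acts within the groups of isomorphic summands. On the copies of the bimodule $B_i$ it acts as a Young symmetrizer of some shape $\kappa_i$.

Call $i$ \emph{exceptional} if $\kappa_i$ is a column, of length $k_i\ge0$, if $B_i$ acts as zero on both sides of all the other $U_j$, and if $B_i^\times$ acts trivially on $W$. Let $\Omega_i^k$ be the module of basic polynomial $k$-forms on $\Hom(\bV,B_i)$, that is, invariant forms killed by contraction with $\mathrm{Lie}\,B_i^\times$. Then
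\[
E=\Big(\bigotimes_{i\text{ exceptional}}\Omega_i^{k_i}\Big)\otimes E_1,
\]
where $E_1$ is a module of the same kind for the remaining factors. Let $E_0\subseteq E$ be the kernel of the product $\partial$ of the de Rham differentials of the exceptional factors. If there are none, then $\partial=1$ and $E_0=0$.

\begin{lemma}\label{derham}
We have $E_0\in\fL$ and $\theta E_0=0$. The module $E/E_0$ is tame.
\end{lemma}

\begin{proof}
We may assume that there is an exceptional index. Let $C_i^k\subseteq\Omega_i^k$ consist of the closed forms. In degree $n\ge1$, contraction with the Euler field of $x_n$ preserves basic forms and is a contracting homotopy. It commutes with substitutions for the other variables. Hence $C_i^0$ consists of constants, $C_i^k$ is a quotient of $\Omega_i^{k-1}$ for $k>0$, and $(C_i^k)^+$ is a direct summand of $(\Omega_i^k)^+$.

The module $E_0$ is the sum of the submodules obtained by replacing one $\Omega_i^{k_i}$ by $C_i^{k_i}$. Each of them is a subquotient of a standard module of type $(B,d-1)$ or $(B/B_i,d)$. Such modules lie in $\fL$ and are killed by $\theta$.

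Each $\Omega_i^{k_i}$ is tame, as it lies in $\fL$ or equals $E$. The modules $C_i^{k_i}$ and $E_1$ lie in $\fL$. By Lemma \ref{tame}(2) and (3), $E/E_0=\bigotimes(\Omega_i^{k_i}/C_i^{k_i})\otimes E_1$ is tame.
\end{proof}

\begin{lemma}\label{local}
Every submodule $M\subseteq E$ with $\theta M=0$ is contained in $E_0$.
\end{lemma}

\begin{proof}
Suppose that $\partial M\ne0$, and take $V$ large and $\rho\notin Z$. Write $B_i\cA B_i=B_i\otimes T_i$, where $T_i$ commutes with $B_i$. The $B_+$-linear deformations of $\rho$ form a formal slice with coordinates $\bigoplus T_i$. Every formal deformation is conjugate to one of them. So restriction to the slice embeds $E(V)$ in the completion of
\[
\mathcal F=\bigotimes_{i=1}^q\mathcal F_i\otimes\Sigma,\qquad \mathcal F_i=\Sym(T_i)\otimes S_{\kappa_i}(T_i).
\]
Here $\Sigma$ comes from $W$ and the remaining $U_j$. As in Lemma \ref{idem}, it is simple under $\mathfrak g$ and the endomorphisms of the remaining part of $\cA$.

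We claim that the closure $\widehat M$ of $M(V)$ contains $\mathcal F$. It is stable under the continuous derivations of the completion of $F(V)$. Let $\varphi$ be a non-commutative polynomial in $T_i$, with the unit of $B_i$ as constant $1$. Sending a basis element of $T_i$ to $\varphi$ gives the Lie derivative on $\mathcal F_i$ along a polynomial vector field, and all such fields arise as sums of these. The Euler fields show that $\widehat M$ is graded in each $T_i$.

In two cases we also get multiplication by all functions in $\Sym(T_i)$. If some $U_j$ joins $B_i$ to a different factor of $B_+$, use the derivation which multiplies the corresponding part of $\cA$ by $\varphi$. If $B_i^\times$ acts non-trivially on $W$, use the inner derivations by $\varphi u$ with $u\in B_i$. They act as $\varphi$ times the action of $u$ on $W$, and the operators $u$ generate a non-unitary algebra containing the identity of $W$.

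Let $\mathcal G_i\subset\mathcal F_i$ be the space of constant tensors if $i$ is not exceptional. If $i$ is exceptional, let it be $\bigwedge^{k_i+1}T_i\subseteq T_i\otimes\bigwedge^{k_i}T_i$. Take a homogeneous $f\in\widehat M$ with $\partial f\ne0$, and differentiate it until $\partial f$ is a non-zero constant. Projecting by means of $\prod\mathfrak{gl}(T_i)$ gives a non-zero element of the simple module $\bigotimes\mathcal G_i\otimes\Sigma$. So $\widehat M$ contains this module.

It remains to see that $\mathcal G_i$ generates $\mathcal F_i$. This is clear if multiplication by functions is available. Otherwise it suffices to obtain $x\omega$, where $x$ is an even coordinate and $\omega\ne0$ is a constant tensor not involving $dx$. Indeed, the fields $\varphi\,\partial/\partial x$ and $\mathfrak{gl}(T_i)$ then give everything.

If $\kappa_i$ is not a column, take $\omega(dx,dy,\dots)\ne0$, multilinear in distinct even coordinates and symmetric in $x,y$. For new even coordinates $a,b$ we have
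\begin{multline*}
\omega(d(xab),dy)-\omega(d(xa),d(yb))-\omega(d(xb),d(ya))+\omega(dx,d(yab))\\=-2xy\,\omega(da,db).
\end{multline*}
Each term on the left comes from $\omega$ by applying vector fields. Now apply $\partial/\partial y$. If $\kappa_i$ is a column of length $k$, then $i$ is exceptional. Differentiating $\mathcal G_i$ gives the constant forms. For $k>0$ these give $d(x_0x_1)dx_2\cdots dx_k$, which generates the complement of $\mathcal G_i$ in $T_i\otimes\bigwedge^kT_i$. So we obtain $x_0\,dx_1\cdots dx_k$. The claim is proved.

Apply the claim to $V\oplus\CC^r$, where $r=d|\mu|+|\lambda|$, with $\rho$ equal to zero on $\CC^r$. The new variables add a free bimodule of rank $r$ to $\cA$. So the part of $\mathcal F$ multilinear in them contains the $S_r$-module $(e\cN)(r)$. This module is not killed by $\theta$: put one argument of a derivation in each set of shape $\mu$, and use (F2) and the branching rule. By density, $\theta M\ne0$.
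\end{proof}

We can now complete the proof of Proposition \ref{propsub}. Let $M\subseteq E$ be a submodule. It is enough to show that $E/M$ is tame, since every subquotient of $E$ is the kernel of an epimorphism between two such quotients.

Let $\mathcal E$ be the direct sum of the twists of $e\cH$ by the elements of $\Phi$, so that $E=\mathcal E^{\widetilde G}$. It is a summand of the module $\cH$ formed from the sums of the twists of $U$ and of $W$. Put
\[
M'=\{f\in M\mid\cO^{\widetilde G}f\subseteq M\},\qquad N=\cO M'\subseteq\mathcal E .
\]
Both are stable under substitutions. By Lemma \ref{idem} and averaging over $\Phi$, there is a projection $\pi$ of $\mathcal E$, commuting with $\cO$, $\widetilde G$ and substitutions, whose image contains $N$ and agrees with $N$ off $Z$. By Lemma \ref{deep}, for large $l$,
\[
\pi E\cap D_l\subseteq\nu(N)^\Phi=\nu(\cO)^\Phi M'\subseteq M.
\]
Put $E'=(1-\pi)E$. It follows that $E/(M+E')\in\fL$.

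Since $M'\subseteq\pi E$, the module $M''=M\cap E'$ meets $M'$ in zero. By Lemmas \ref{absorb} and \ref{local}, $M''\subseteq E_0$. By Lemmas \ref{derham} and \ref{local}, $E_0$ is the largest submodule of $E$ killed by $\theta$, so it is stable under $\pi$. Thus $E/M$ has a filtration with factors
\[
(E'\cap E_0)/M'',\qquad E'/(E'\cap E_0),\qquad E/(M+E').
\]
The first and third lie in $\fL$, and the second is a direct summand of $E/E_0$. All three are tame, and hence so is $E/M$. This proves Proposition \ref{propsub}.

\section{Proof of Theorem \ref{thuniform}}

For each $n\le d$ take $n!$ elements of $P_n$ with independent indeterminate coefficients. Let $\Lambda_0$ be the polynomial ring over $\ZZ$ in these coefficients. Every $T$-ideal in the theorem is generated by a specialization of this family. The multilinear components of the quotient by the corresponding $T$-ideal commute with base change. So each point of $\mathrm{Spec}\,\Lambda_0$ has a codimension sequence.

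Let $Y\subseteq\mathrm{Spec}\,\Lambda_0$ be closed and irreducible. Either $Y$ lies over a single prime number, or its coordinate ring is a domain of characteristic $0$. In the second case the codimension sequence is constant on a dense open subset of $Y$. This follows from Theorem \ref{thmain}, and is trivial if the whole family vanishes on $Y$. The constant sequence is that of a $T$-ideal over $\CC$, because the function field of $Y$ embeds in $\CC$.

By noetherian induction, $\mathrm{Spec}\,\Lambda_0$ is covered by finitely many such locally closed sets and by the fibres over finitely many primes. Take for $p_0$ an upper bound for these primes. This proves Theorem \ref{thuniform}.

\end{document}
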